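\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{note}[thm]{Note}

\newcommand{\R}{\mathbf{R}}
\renewcommand{\S}{\mathbf{S}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\title[Area of the convex hull of a space curve]{Surface area of the convex hull\\ of a space curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is conjectured that the convex hull of a closed curve of length $L$ in Euclidean 3-space has surface area at most $L^2/(2\pi)$. We prove this bound up to the factor $1.052$ for all curves, and exactly when the convex hull is inscribed in its circumsphere. We also solve completely the limiting form of the problem, where the curve is a graph over a line, and characterize the case of equality. This determines the constant in the law of the iterated logarithm for the surface area of the convex hull of a random walk with drift in 3-space.
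\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{surface area} $A(K)$ of a compact convex set $K\subset\R^3$ is the area of its boundary, where both sides of $K$ are counted if it is planar. The \emph{circumsphere} of $K$ is the boundary of the smallest ball containing $K$. We call $K$ \emph{inscribed} if its extreme points all lie on that sphere. Our first result is:

\begin{thm}\label{thm:main}
Let $\gamma\colon[a,b]\to\R^3$ be a closed rectifiable curve of length $L>0$, and $K$ be its convex hull. Then
\begin{equation}\label{eq:main}
A(K)\leq C\,\frac{L^2}{2\pi},\qquad\text{where}\qquad C:=\frac{\pi^2}{16}+\frac{5}{12}+\frac{8}{45\pi^2}<1.052.
\end{equation}
If $K$ is inscribed, and its circumsphere has radius $R$, then
\begin{equation}\label{eq:inscribed}
A(K)\leq 2RL-2\pi R^2\leq\frac{L^2}{2\pi},
\end{equation}
and $A(K)=L^2/(2\pi)$ only if $\gamma$ is a circle.
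\end{thm}

Maximizing $A(K)$ for given $L$ is one of the classical extremal problems for convex hulls of space curves; see Zalgaller \cite{zalgaller} and \cite[A28]{cfg}. The conjecture that the circle is optimal, i.e., that \eqref{eq:main} holds with $C=1$, is recorded in Ghomi's list of open problems \cite{ghomi-op}. It is known when $\gamma$ is simple and lies on $\partial K$, for then $\gamma$ cuts $\partial K$ into two flat disks, to which Weil's isoperimetric inequality \cite{weil} applies. The difficulty comes from curves which enter the interior of $K$, and both parts of Theorem \ref{thm:main} allow these. For instance, \eqref{eq:inscribed} covers every polygon, knotted or not, with vertices on its circumsphere. For general curves, the best earlier constant known to us is $\pi^2/8>1.233$, which follows from Crofton's formula and Minkowski's inequality between area and mean width. See also \cite{tilli} for estimates of this type for volume.

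We do not prove the conjecture in full. We do, however, settle the problem which arises from it when the curve is stretched without bound in one direction. For $K\subset\R\times\R^2$, let $K_t$ be the slice of $K$ with first coordinate $t$, and set
$$
A_0(K):=\int_\R\per(K_t)\,dt,
$$
where $\per$ is the perimeter (twice the length for a segment). If $K$ is stretched by a factor $\lambda$ along the first axis, then its area divided by $\lambda$ tends to $A_0(K)$ as $\lambda\to\infty$.

\begin{thm}\label{thm:graph}
Let $y\colon[0,T]\to\R^2$ be absolutely continuous, with $y'\in L^2$, and $K$ be the convex hull of the graph of $y$. Then
\begin{equation}\label{eq:graph}
A_0(K)^2\leq\frac{T^3}{3}\int_0^T|y'(t)|^2\,dt.
\end{equation}
Equality holds if and only if $y(t)=y(0)+t(T-t)v$ for some $v\in\R^2$.
\end{thm}

Problems of this kind govern convex hulls of random walks with drift. Cygan, Sandri\'c, \v{S}ebek, and Wade \cite{cssw} proved laws of the iterated logarithm for the intrinsic volumes of these hulls. They computed the constant for area in the plane, by solving the planar version of Theorem \ref{thm:graph}, while its analogues in higher dimensions were left undetermined. In the Appendix we obtain the constant for surface area in $\R^3$.

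Our starting point for \eqref{eq:inscribed} is the method of Ghomi and Wenk \cite{gw2022,gw2021}, originating in \cite{ghomi-lwr}, for the shortest closed curve whose convex hull contains the unit sphere $\S^2$. They count, with multiplicity, the tangent planes of $\S^2$ which meet the curve. This count, called the \emph{horizon}, is then compared with length one subarc at a time. We observe that surface area is controlled by a weighted sum of the horizons with respect to all concentric spheres, which yields \eqref{eq:inscribed} (Section \ref{sec:horizon}). For \eqref{eq:main} we count lines, and unfold each planar projection of $\gamma$ (Sections \ref{sec:unfolding} and \ref{sec:proof}). For Theorem \ref{thm:graph} we keep track of the set of directions in which each subarc reaches the boundary of $K$, which we also call its horizon. An inequality for the horizons of adjacent subarcs (Section \ref{sec:subarcs}) then gives the sharp constant (Section \ref{sec:proof2}).

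\section{Weighted Horizon}\label{sec:horizon}

We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the Euclidean inner product and norm, and $o$ for the origin. The measure of a subset $X$ of $\R^2$ or $\S^1$ is denoted by $|X|$. Closed curves are parameterized by arclength. Standard facts on convex sets may be found in \cite{schneider}.

Let $h(u):=\max_{x\in K}\langle x,u\rangle$ be the support function of a compact convex set $K\subset\R^3$. For almost every $u\in\S^2$ the maximum is attained at a single point $x(u)$, which is an extreme point of $K$.

\begin{lem}\label{lem:area}
For any compact convex set $K\subset\R^3$,
$$
A(K)=\frac32\int_{\S^2}h(u)^2\,du-\frac12\int_{\S^2}|x(u)|^2\,du.
$$
\end{lem}
\begin{proof}
For smooth bodies, Minkowski's formula states that $A(K)=\int_{\S^2}(h^2-\frac12|\nabla h|^2)$, where $\nabla$ is the gradient on $\S^2$. The formula extends to all $K$ by approximation, since $A$ is continuous, and the gradients of the support functions converge boundedly almost everywhere. Furthermore $x(u)=h(u)u+\nabla h(u)$. So $|\nabla h|^2=|x|^2-h^2$.
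\end{proof}

For a curve $\gamma$ and $\rho>0$ set
$$
H_\rho(\gamma):=\int_{\S^2}\#\{t:\langle\gamma(t),u\rangle=\rho\}\,du.
$$
Thus $H_1$ is the horizon of \cite{ghomi-lwr,gw2021,gw2022}. The \emph{weighted horizon} of $\gamma$ is
$$
\mathcal H(\gamma):=\frac32\int_0^\infty\rho\,H_\rho(\gamma)\,d\rho.
$$

\begin{lem}\label{lem:count}
Let $\gamma$ be a closed curve whose convex hull $K$ contains $o$. Then $\frac32\int_{\S^2}h^2\leq\mathcal H(\gamma)$, with equality only if $\gamma$ is planar.
\end{lem}
\begin{proof}
Since $o\in K$, the minimum of $\langle\gamma,u\rangle$ is nonpositive. As $\gamma$ is closed, $\langle\gamma,u\rangle$ therefore takes each value $\rho\in(0,h(u))$ at least twice. Since $\int_0^{h}2\rho\,d\rho=h^2$, the inequality follows. If $\gamma$ is not planar, choose four affinely independent points of $\gamma$, listed in cyclic order. The planes which strictly separate the first and third from the second and fourth form a nonempty open set, and each meets $\gamma$ at least four times. So the inequality is strict.
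\end{proof}

Let $\alpha\in[0,\pi/2]$ be the angle between $\gamma'$ and the plane orthogonal to $\gamma$. By the area formula,
\begin{equation}\label{eq:H}
\mathcal H(\gamma)=\frac34\int\!\!\int_{\S^2}\big|\langle\gamma,u\rangle\langle\gamma',u\rangle\big|\,du\,dt
=2\int|\gamma|\,(\cos\alpha+\alpha\sin\alpha)\,dt.
\end{equation}
For the second equality, use spherical coordinates whose equatorial plane contains $\gamma$ and $\gamma'$. The latitude contributes $\int_{-\pi/2}^{\pi/2}\cos^3=4/3$, and the longitude contributes $\int_0^{2\pi}|\cos\phi\,\sin(\phi+\alpha)|\,d\phi=2(\cos\alpha+\alpha\sin\alpha)$. We can now bound the ratio $\mathcal H/L$, which corresponds to the \emph{efficiency} of \cite{gw2022}.

\begin{lem}\label{lem:chord}
Let $\sigma$ be a chord, of length $\ell>0$, of the sphere of radius $R$ centered at $o$. Then $\mathcal H(\sigma)<2R\ell$.
\end{lem}
\begin{proof}
Write $\ell=2R\sin\beta$, where $0<\beta\leq\pi/2$. The distance of $\sigma$ from $o$ is $d=R\cos\beta$. At distance $s$ from the midpoint of $\sigma$ we have $|\sigma|\cos\alpha=d$ and $|\sigma|\sin\alpha=s$. So by \eqref{eq:H},
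$$
\mathcal H(\sigma)=4\int_0^{\ell/2}\Big(d+s\arctan\frac sd\Big)ds=2R^2(\sin\beta\cos\beta+\beta).
$$
It remains to note that $2\sin\beta-\sin\beta\cos\beta-\beta>0$, because this function vanishes at $0$ and has derivative $2\cos\beta\,(1-\cos\beta)$.
\end{proof}

\section{Unfolding}\label{sec:unfolding}

A closed planar polygonal curve $\gamma$ is \emph{generic} if it has at least three vertices, and no three of them are collinear. It may cross itself. A component of $\R^2\setminus\gamma$ is \emph{odd} or \emph{even} according to the parity of the winding number of $\gamma$ about its points. The two sides of each edge, away from the crossings, have opposite parity.

The next lemma unfolds $\gamma$ by turning its pockets outward. For a single pocket of a simple polygon this move is known as a \emph{flipturn} \cite{gz}.

\begin{lem}\label{lem:planar}
Let $\gamma$ be a generic closed polygonal curve in $\R^2$ with edge vectors $e_1,\dots,e_N$. Let $K$ be its convex hull, and $O$ be the union of the odd components of $\R^2\setminus\gamma$. Then
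$$
2|K|\leq|O|+\frac18\sum_{i,j}|\det(e_i,e_j)|.
$$
\end{lem}
\begin{proof}
Let $Z$ be the Minkowski sum of the segments $[-e_i/2,e_i/2]$, and $h_Z$ be its support function. Define the \emph{$Z$-length} $L_Z$ of a segment with length $\ell$ and unit normal $n$ as $\ell\,h_Z(n)$. It is invariant under translations and half-turns. We have $L_Z(e_i)=\frac12\sum_j|\det(e_i,e_j)|$. So, by the formula for the area of a zonotope,
$$
L_Z(\gamma)=\sum_{i<j}|\det(e_i,e_j)|=|Z|.
$$
We will use Wulff's inequality: every bounded polygonal region $X$ satisfies $L_Z(\partial X)\geq2\sqrt{|X||Z|}$. This follows from the Brunn--Minkowski inequality for $X+\epsilon Z$, as $\epsilon\to0$.

Call an edge of $K$ a \emph{lid} if it is not an edge of $\gamma$. A lid meets $\gamma$ only at its end points. So it borders exactly one component of $\inte(K)\setminus\gamma$, on which the winding number is zero. Distinct lids border distinct components. Otherwise an arc joining the interiors of two lids would avoid $\gamma$ and separate some vertices of $K$ from the others, whereas $\gamma$ is connected and contains all these vertices.

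Let $E_1,\dots,E_m$ be the components of $\inte(K)\setminus\gamma$ with even winding number. If $E_j$ has a lid, let $E_j'$ be its image under the half-turn about the midpoint of that lid. Otherwise set $E_j':=E_j$. The sum of indicator functions
$$
f:=1_K+\sum_j1_{E_j'}
$$
has integral $2|K|-|O|$. Its jumps are given by the chain of oriented boundaries $\partial K+\sum_j\partial E_j'$. In this chain the lids cancel, since each half-turn reverses its lid. Furthermore, each piece of $\gamma$ between consecutive vertices or crossings is either an edge of $K$ bordering no $E_j$, or else borders exactly one $E_j$, on one side. Hence the chain has $Z$-length at most $L_Z(\gamma)$, counted with multiplicity. With $X_k:=\{f\geq k\}$ we obtain
$$
|Z|\geq\sum_{k\geq1}L_Z(\partial X_k)\geq2\sqrt{|Z|}\sum_{k\geq1}\sqrt{|X_k|}\geq2\sqrt{|Z|}\,\Big(\int f\Big)^{1/2}.
$$
So $2|K|-|O|\leq|Z|/4$, as claimed.
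\end{proof}

A \emph{spanning disk} of a closed curve $\gamma$ in $\R^3$ is a continuous map $F$ of the closed unit disk into $\R^3$, smooth in the interior, whose boundary values parameterize $\gamma$. We set $\area(F):=\int|F_1\times F_2|$, where $F_i$ are the partial derivatives. Averaging the last lemma over all projections gives:

\begin{prop}\label{prop:average}
Let $\gamma$ be a closed polygonal curve in $\R^3$ with at least four vertices, no four of which are coplanar. Let $K$ be its convex hull, and $F$ be a spanning disk. Then
$$
A(K)\leq\area(F)+\frac18\iint|\gamma'(s)\times\gamma'(t)|\,ds\,dt.
$$
\end{prop}
\begin{proof}
Let $\pi_u$ be the orthogonal projection along $u\in\S^2$. For almost every $u$, the curve $\pi_u\circ\gamma$ is generic. Any point about which it has nonzero winding number lies in the image of $\pi_u\circ F$. So by Lemma \ref{lem:planar},
$$
2|\pi_u(K)|\leq\int|\langle F_1\times F_2,u\rangle|+\frac18\iint|\langle\gamma'(s)\times\gamma'(t),u\rangle|\,ds\,dt.
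$$
Now integrate over $\S^2$, using $\int_{\S^2}|\langle v,u\rangle|\,du=2\pi|v|$ and Cauchy's formula $\int_{\S^2}|\pi_u(K)|\,du=\pi A(K)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We begin with \eqref{eq:main}. Approximating $\gamma$ by inscribed polygons, and perturbing their vertices, we may assume that $\gamma$ is as in Proposition \ref{prop:average}. We may also assume that $L=2\pi$. The first term in that proposition is largest for planar curves, and the second for curves with uniformly distributed tangents. We will estimate both in terms of one parameter.

Write $\gamma(t)=\sum_{k\in\mathbf Z}c_ke^{ikt}$, where $c_k\in\mathbf C^3$. Then $\sum k^2|c_k|^2=1$. Choose $v\in\S^2$ orthogonal to the real and imaginary parts of $c_1$, and set
$$
m:=\frac1{2\pi}\int_0^{2\pi}\langle\gamma',v\rangle^2\,dt\leq\sum_{|k|\geq2}k^2|c_k|^2.
$$
Let $F$ be the harmonic extension of $\gamma$ to the unit disk. As in Douglas \cite{douglas}, its area is bounded by its Dirichlet energy:
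\begin{equation}\label{eq:disk}
\area(F)\leq\frac12\int\big(|F_1|^2+|F_2|^2\big)=\pi\sum_k|k||c_k|^2\leq\pi\Big(1-\frac m2\Big).
\end{equation}

Next let $P_n$ be the Legendre polynomials. On $[-1,1]$ we have
$$
\sqrt{1-z^2}=\frac\pi4-\frac{5\pi}{32}P_2(z)-\sum_{n\geq2}a_nP_{2n}(z),\qquad a_n\geq0,
$$
with uniform convergence. Indeed the first two coefficients are found by direct integration. The signs and the convergence follow since $1-\sqrt{1-z^2}$ is a power series in $z^2$ with nonnegative summable coefficients, and each $z^{2j}$ is a convex combination of the $P_{2n}$. By the addition theorem for spherical harmonics, $\iint P_n(\langle\gamma'(s),\gamma'(t)\rangle)\,ds\,dt\geq0$ for all $n$. For $n=2$ more is true. The matrix $M:=\frac1{2\pi}\int\gamma'\otimes\gamma'\,dt$ has trace $1$, and $\langle Mv,v\rangle=m$. So $\tr(M^2)\geq m^2+(1-m)^2/2$, and
$$
\frac1{4\pi^2}\iint P_2\big(\langle\gamma'(s),\gamma'(t)\rangle\big)\,ds\,dt=\frac{3\tr(M^2)-1}{2}\geq\frac{(1-3m)^2}{4}.
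$$
Setting $x:=1-3m$, we obtain
\begin{equation}\label{eq:tangents}
\frac18\iint|\gamma'(s)\times\gamma'(t)|\,ds\,dt\leq\frac{\pi^3}{8}\Big(1-\frac5{32}x^2\Big).
\end{equation}
Proposition \ref{prop:average}, together with \eqref{eq:disk} and \eqref{eq:tangents}, now gives
$$
\frac{A(K)}{2\pi}\leq\frac{\pi^2}{16}+\frac5{12}+\frac x{12}-\frac{5\pi^2}{512}x^2\leq\frac{\pi^2}{16}+\frac5{12}+\frac8{45\pi^2},
$$
which is \eqref{eq:main}.

Now let $\gamma$ be any closed curve such that $K$ is inscribed. Place $o$ at the center of the circumsphere $S$; then $o\in K$. Replace each maximal open subarc of $\gamma$ which avoids $S$ by the chord joining its end points. The resulting curve $\overline\gamma$ has length $\overline L\leq L$. Its convex hull is still $K$, since it contains all extreme points of $K$. At almost every time when $\overline\gamma$ lies on $S$ we have $\alpha=0$. So \eqref{eq:H} and Lemma \ref{lem:chord} yield $\mathcal H(\overline\gamma)\leq2R\overline L$. Since $|x(u)|=R$, Lemmas \ref{lem:area} and \ref{lem:count} give
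$$
A(K)\leq\mathcal H(\overline\gamma)-2\pi R^2\leq2RL-2\pi R^2=\frac{L^2-(L-2\pi R)^2}{2\pi},
$$
which is \eqref{eq:inscribed}.

Suppose that $A(K)=L^2/(2\pi)$. Then $\overline L=L=2\pi R$, and $\overline\gamma$ has no chord of positive length, by Lemma \ref{lem:chord}. So $\gamma$ lies on $S$. By Lemma \ref{lem:count} it also lies in a plane, which passes through $o$ since $o\in K$. As $A(K)=2\pi R^2$, the curve covers a great circle of $S$, and it does so once because $L=2\pi R$.

\section{Horizons of Subarcs}\label{sec:subarcs}

Let $y$ and $K$ be as in Theorem \ref{thm:graph}. For $u\in\S^1$, let $h(t,u)$ be the support function of $K_t$. Then $h(\cdot,u)$ is the least concave majorant of $y_u:=\langle y,u\rangle$. In particular $h$ is continuous, and agrees with $y_u$ at $0$ and $T$. The \emph{horizon} of the subarc over $[s,t]$ is the closed set
$$
H(s,t):=\big\{u\in\S^1: h(\tau,u)=y_u(\tau)\text{ for some }\tau\in[s,t]\big\}.
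$$
It consists of the directions in which this subarc reaches the boundary of $K$. Let $U(s,t)=U(t,s):=\S^1\setminus H(s,t)$. The only structure we will use is that
\begin{equation}\label{eq:cap}
U(r,t)=U(r,s)\cap U(s,t),\qquad\text{for}\quad r<s<t.
\end{equation}
For a measurable set $U\subset\S^1$ put
$$
I(U):=\int_Uu\,du\in\R^2,\qquad\text{and}\qquad\Phi(U):=\big(I(U),\sin|U|\big)\in\R^3.
$$
Among sets of given measure, the integral of $\langle u,e\rangle$ is largest for an arc centered at $e\in\S^1$. Thus
\begin{equation}\label{eq:arc}
|I(U)|\leq2\sin\big(|U|/2\big),
\end{equation}
with equality when $U$ is an arc.

\begin{lem}\label{lem:formula}
$A_0(K)=\int_0^T\langle y'(t),G(t)\rangle\,dt$, where
$$
G(t):=\frac12\int_0^T\sgn(t-s)\,I\big(U(s,t)\big)\,ds.
$$
\end{lem}
\begin{proof}
Fix $u$, and let $(a,b)$ be a component of the set where $h(\cdot,u)>y_u$. Then $h(\cdot,u)$ is affine on $[a,b]$, and equals $y_u$ at $a$ and $b$. Integration by parts gives
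$$
\int_a^b(h-y_u)\,dt=\int_a^b\Big(t-\frac{a+b}2\Big)y_u'(t)\,dt=\frac12\int_a^b\!\!\int_a^b\sgn(t-s)\,y_u'(t)\,ds\,dt.
$$
Two points $s$, $t$ lie in a common component exactly when $u\in U(s,t)$. So
$$
\int_0^T(h-y_u)\,dt=\frac12\int_0^T\!\!\int_0^T\sgn(t-s)\,1_{U(s,t)}(u)\,\langle y'(t),u\rangle\,ds\,dt.
$$
Now integrate over $\S^1$, noting that $\int_{\S^1}h(t,u)\,du=\per(K_t)$ and $\int_{\S^1}y_u\,du=0$.
\end{proof}

To estimate $G$ we need the following inequality. It fails if $\Phi$ is replaced by $I$, which is the reason for the third coordinate of $\Phi$.

\begin{prop}\label{prop:sets}
For measurable sets $U,V\subset\S^1$,
$$
B(U,V):=\big\langle\Phi(U)+\Phi(V),\Phi(U\cap V)\big\rangle-\big\langle\Phi(U),\Phi(V)\big\rangle\leq4.
$$
If equality holds, then $\min\{|U|,|V|\}=\pi$.
\end{prop}
\begin{proof}
Let $2w$, $2p$, $2q$ be the measures of the disjoint sets $U\cap V$, $U\setminus V$, $V\setminus U$, and let $x$, $\xi$, $\eta$ be the values of $I$ on them. Then $w+p+q\leq\pi$. Set
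$$
\sigma:=2w+p+q,\qquad d:=p-q,\qquad\Pi:=\sin p\,\sin q=\frac{\cos d-\cos(\sigma-2w)}2.
$$
So $|U|=\sigma+d$ and $|V|=\sigma-d$. Since $I(U)=x+\xi$ and $I(V)=x+\eta$,
$$
B(U,V)=|x|^2-\langle\xi,\eta\rangle+J,
$$
where $J:=(\sin|U|+\sin|V|)\sin2w-\sin|U|\sin|V|$ is the contribution of the third coordinate.

First suppose that $\sigma\leq\pi$. By \eqref{eq:arc}, $|x|^2-\langle\xi,\eta\rangle\leq4\sin^2w+4\Pi$. Furthermore
$$
J=2\sin2w\,\sin\sigma\cos d-\sin^2\sigma+\sin^2d.
$$
Collecting terms, we find
\begin{align*}
4-B(U,V)\geq{}&(1-\cos d)^2+2(1-\cos d)\sin\sigma\,\sin2w\\
&+(1+\cos\sigma)(1+2\cos2w-\cos\sigma).
\end{align*}
Since $0\leq2w\leq\sigma\leq\pi$, the right side is at least $(1-\cos d)^2+(1+\cos\sigma)^2$. So $B(U,V)\leq4$. Equality forces $d=0$ and $\sigma=\pi$, that is, $|U|=|V|=\pi$.

Next suppose that $\sigma>\pi$. Then $w>0$. We claim that
\begin{equation}\label{eq:claim}
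|x|^2-\langle\xi,\eta\rangle\leq4\sin^2w-4\Pi\cos\sigma.
\end{equation}
If $pq=0$, this follows from \eqref{eq:arc}. So assume that $p,q>0$, in which case $\pi<\sigma<2\pi$. Identify $\R^2$ with $\mathbf C$. Take an arc of length $2w$ centered at $1$, and arcs of lengths $2p$ and $2q$ adjacent to it on either side. The values of $I$ on these three arcs are
$$
x_0:=2\sin w,\qquad\xi_0:=2\sin p\;e^{i(w+p)},\qquad\eta_0:=2\sin q\;e^{-i(w+q)},
$$
and the right side of \eqref{eq:claim} equals $|x_0|^2-\langle\xi_0,\eta_0\rangle$. We have $x_0+a\xi_0+b\eta_0=0$, where
$$
a:=-\frac{\sin w\,\sin(w+q)}{\sin\sigma\,\sin p},\qquad b:=-\frac{\sin w\,\sin(w+p)}{\sin\sigma\,\sin q}.
$$
Note that $a\geq1$, because $\sin\sigma<0$ and
$$
\sin w\,\sin(w+q)+\sin\sigma\,\sin p=\sin(w+p)\sin(w+p+q)\geq0.
$$
Similarly $b\geq1$. Now any three vectors satisfy the identity
\begin{align*}
2ab\big(|x|^2-\langle\xi,\eta\rangle\big)={}&\big(ab+(a-1)(b-1)\big)|x|^2+a(a-1)|\xi|^2+b(b-1)|\eta|^2\\
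&+a|x+\xi|^2+b|x+\eta|^2-|x+a\xi+b\eta|^2.
\end{align*}
The first five terms on the right have nonnegative coefficients. By \eqref{eq:arc}, none of them decreases when $x,\xi,\eta$ are replaced by $x_0,\xi_0,\eta_0$, since each of the five sets involved is then replaced by an arc of the same measure. The last term is nonpositive, and vanishes for $x_0,\xi_0,\eta_0$. This proves \eqref{eq:claim}.

To finish, write
\begin{align*}
J&=\sin^22w-\big(\sin|U|-\sin2w\big)\big(\sin|V|-\sin2w\big)\\
&=\sin^22w-4\Pi\cos(2w+p)\cos(2w+q)\\
&=\sin^22w-4\Pi\,(\Pi+\cos\sigma\cos2w).
\end{align*}
Together with \eqref{eq:claim} this yields
$$
4-B(U,V)\geq4\big(\cos^4w+2\Pi\cos^2w\,\cos\sigma+\Pi^2\big)=4\big|\cos^2w+\Pi e^{i\sigma}\big|^2\geq0.
$$
Since $\Pi\geq0$ and $\pi<\sigma\leq2\pi$, equality forces $\cos w=0=\Pi$. Then $2w=\pi$ and $pq=0$. So again $\min\{|U|,|V|\}=\pi$.
\end{proof}

\section{Proof of Theorem \ref{thm:graph}}\label{sec:proof2}

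Define $\widehat G\colon[0,T]\to\R^3$ by
$$
\widehat G(t):=\frac12\int_0^T\sgn(t-s)\,\Phi\big(U(s,t)\big)\,ds.
$$
Its first two coordinates form $G$, so $|G|\leq|\widehat G|$. Expand $\int|\widehat G|^2$ as a triple integral, and put the three variables in increasing order. The product of the two signs is negative exactly when the argument of $\widehat G$ is the middle variable. Hence, by \eqref{eq:cap} and Proposition \ref{prop:sets},
\begin{equation}\label{eq:triple}
\int_0^T|\widehat G|^2\,dt=\frac12\iiint_{r<s<t}B\big(U(r,s),U(s,t)\big)\,dr\,ds\,dt\leq\frac12\cdot4\cdot\frac{T^3}6=\frac{T^3}3.
\end{equation}
Now \eqref{eq:graph} follows from Lemma \ref{lem:formula} and the Cauchy--Schwarz inequality.

If $y(t)=y(0)+t(T-t)v$, then $K_t$ is a segment of length $t(T-t)|v|$, and both sides of \eqref{eq:graph} equal $T^6|v|^2/9$. Conversely, suppose that equality holds in \eqref{eq:graph}, and $y$ is not constant. Then $y'$ is a constant multiple of $G$, and equality holds in \eqref{eq:triple}. By Proposition \ref{prop:sets},
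$$
\min\big\{|U(r,s)|,|U(s,t)|\big\}=\pi
$$
for almost all $r<s<t$. So $|U(s,t)|\geq\pi$ for almost every pair, while \eqref{eq:cap} gives $|U(r,t)|\leq\pi$ for almost every pair. Thus for almost all triples the three sets in \eqref{eq:cap} have measure $\pi$, and so they agree up to null sets. It follows that $I(U(s,t))$ is almost everywhere equal to a constant $I_0$. Hence $G(t)=(t-T/2)I_0$, and $y$ has the required form.

\appendix
\section{Random Walks}\label{sec:appendix}

Let $X_1,X_2,\dots$ be independent identically distributed random vectors in $\R^3$, with finite second moment and mean $\mu\neq0$. Set $S_0:=o$ and $S_n:=X_1+\dots+X_n$. Let $\varsigma^2$ be the largest variance of $\langle X_1,e\rangle$ among unit vectors $e$ orthogonal to $\mu$. Theorem \ref{thm:graph} identifies the constant in the law of \cite{cssw} for surface area:

\begin{thm}\label{thm:lil}
Almost surely,
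$$
\limsup_{n\to\infty}\frac{A\big(\conv\{S_0,\dots,S_n\}\big)}{\sqrt{n^3\log\log n}}=\sqrt{\frac23}\;\varsigma\,|\mu|.
$$
\end{thm}
\begin{proof}
The reduction to a variational problem follows \cite{cssw}. For $a,b>0$ let $\Lambda(t,z):=(at,bz)$, where $(t,z)\in\R\times\R^2$. Let $K$ be a compact convex set, and $(\nu_1,\nu')$ be the unit normal of $\partial K$. Then $\Lambda$ multiplies the area element by $(a^2b^2|\nu'|^2+b^4\nu_1^2)^{1/2}$, while $A_0(K)=\int_{\partial K}|\nu'|$ by the coarea formula. So
\begin{equation}\label{eq:stretch}
0\leq\frac{A(\Lambda K)}{ab}-A_0(K)\leq\frac ba\,A(K).
\end{equation}
In particular $A_0$ is continuous in the Hausdorff metric, being a locally uniform limit of continuous functions.

Let $\mu$ point along the positive first axis, and $\Sigma$ be the covariance matrix of the last two coordinates of $X_1$. Let $\Lambda_n$ be the above map with $a_n:=n|\mu|$ and $b_n:=\sqrt{2n\log\log n}$. Interpolate the walk linearly, and set $\gamma_n(t):=\Lambda_n^{-1}S_{nt}$ for $t\in[0,1]$. We apply the strong law of large numbers to the first coordinate, and Strassen's functional law of the iterated logarithm \cite{strassen} to the other two. They show that, almost surely, the sequence $\gamma_n$ is relatively compact in the uniform norm, and its limit points are exactly the curves $(t,\Sigma^{1/2}f(t))$, where $f\colon[0,1]\to\R^2$ is absolutely continuous, $f(0)=0$, and $\int|f'|^2\leq1$.

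For $y=\Sigma^{1/2}f$ we have $\int|y'|^2\leq\varsigma^2$. So by Theorem \ref{thm:graph}, the convex hull of any limit point has $A_0\leq\varsigma/\sqrt3$. Equality holds for $f(t)=\sqrt3\,t(1-t)e$, where $e$ is a unit eigenvector of $\Sigma$ with eigenvalue $\varsigma^2$. Since $b_n/a_n\to0$, \eqref{eq:stretch} now yields
$$
\limsup_{n\to\infty}\frac{A\big(\conv\{S_0,\dots,S_n\}\big)}{a_nb_n}=\frac{\varsigma}{\sqrt3},
$$
which is the stated formula.
\end{proof}

\begin{thebibliography}{99}

\bibitem{cfg}
H. T. Croft, K. J. Falconer, and R. K. Guy, \emph{Unsolved problems in geometry}, Springer-Verlag, New York, 1991.

\bibitem{cssw}
W. Cygan, N. Sandri\'c, S. \v{S}ebek, and A. R. Wade, \emph{Iterated-logarithm laws for convex hulls of random walks with drift}, Trans. Amer. Math. Soc. \textbf{377} (2024).

\bibitem{douglas}
J. Douglas, \emph{Solution of the problem of Plateau}, Trans. Amer. Math. Soc. \textbf{33} (1931), 263--321.

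\bibitem{ghomi-lwr}
M. Ghomi, \emph{The length, width, and inradius of space curves}, Geom. Dedicata \textbf{196} (2018), 123--143.

\bibitem{ghomi-op}
M. Ghomi, \emph{Open problems in geometry of curves and surfaces}, 2019, \url{https://ghomi.math.gatech.edu/Papers/op.pdf}.

\bibitem{gw2021}
M. Ghomi and J. Wenk, \emph{Shortest closed curve to inspect a sphere}, J. Reine Angew. Math. \textbf{781} (2021), 57--84.

\bibitem{gw2022}
M. Ghomi and J. Wenk, \emph{Shortest closed curve to contain a sphere in its convex hull}, arXiv:2209.05988 (2022).

\bibitem{gz}
B. Gr\"unbaum and J. Zaks, \emph{Convexification of polygons by flips and by flipturns}, Discrete Math. \textbf{241} (2001), 333--342.

\bibitem{schneider}
R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, 2nd expanded ed., Cambridge University Press, 2014.

\bibitem{strassen}
V. Strassen, \emph{An invariance principle for the law of the iterated logarithm}, Z. Wahrscheinlichkeitstheorie und Verw. Gebiete \textbf{3} (1964), 211--226.

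\bibitem{tilli}
P. Tilli, \emph{Isoperimetric inequalities for convex hulls and related questions}, Trans. Amer. Math. Soc. \textbf{362} (2010), 4497--4509.

\bibitem{weil}
A. Weil, \emph{Sur les surfaces \`a courbure n\'egative}, C. R. Acad. Sci. Paris \textbf{182} (1926), 1069--1071.

\bibitem{zalgaller}
V. A. Zalgaller, \emph{Extremal problems on the convex hull of a space curve}, Algebra i Analiz \textbf{8} (1996), no.~3, 1--13; translation in St. Petersburg Math. J. \textbf{8} (1997), 369--379.

\end{thebibliography}

\end{document}
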